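\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Pic}{\mathcal Pic}
\newcommand{\ve}{\mathcal Vec^{\mathcal H}(r,d,g)}
\newcommand{\Bun}{Bun_{r,d}(C)}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}

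\title[A splitting principle for cycles on moduli of bundles]{A splitting principle for cycles on the universal moduli of bundles over hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14D20, 14H60}

\begin{document}

\begin{abstract}
Ghosh and Saha proved that the rational Chow ring of the universal stack of rank two bundles on hyperelliptic curves embeds in the cohomology of any fiber. The image is the ring of twisted $\kappa$-classes, which is also the ring of monodromy invariants. We give a short proof that treats all genera and degrees at once and uses no motives. Torus localization on a Quot scheme shows that a cycle class on a stack of vector bundles is zero as soon as it is zero on direct sums of line bundles. In rank two this leaves a statement about $2g$ points on the curve $y^2=F(x)$, which we prove by Lagrange interpolation and the hyperelliptic involution.
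\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The cohomology of the stack $\Bun$ of bundles of rank $r$ and degree $d$ on a curve $C$ has been known since Atiyah and Bott \cite{AB}. Its Chow ring contains that of the Jacobian and is far larger. Cycles that extend over a moduli space of curves are scarcer, and one may hope that cohomology detects them. Let $\cH_g$ be the stack of smooth hyperelliptic curves of genus $g\geq 2$, and let $\ve\to\cH_g$ be the universal stack of bundles. Restricting to the fiber over $C$ and taking the cycle class gives a ring homomorphism
\[
\rho_C\colon A^*(\ve)\longrightarrow H^{2*}(\Bun).
\]
Write $H^*_\kappa$ for the subring of the target generated by the twisted $\kappa$-classes.

\begin{conj}[Saha \cite{Saha}]\label{conj}
For every hyperelliptic curve $C$ of genus $g$, the map $\rho_C$ is injective and its image is $H^*_\kappa$.
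\end{conj}

\noindent The case $r=1$ follows from work of Larson \cite{Larson}, and Saha \cite{Saha} settled the case $r=g=2$. Ghosh and Saha \cite[Theorems 0.1 and 0.2]{GS} then proved the next two theorems for $r=2$. The purpose of this paper is to give a simpler proof of both.

\begin{theorem}\label{thm:main}
Let $r\leq 2$. Then Conjecture \ref{conj} holds in every genus $g\geq2$ and every degree $d$.
\end{theorem}

\begin{theorem}\label{thm:monodromy}
Under the same hypotheses, $\rho_C$ is an isomorphism of graded rings
\[
A^*(\ve)\xrightarrow{\ \simeq\ }H^{2*}(\Bun)^{\pi_1(\cH_g,[C])}.
\]
\end{theorem}

The difficulty is the injectivity of $\rho_C$. For odd $d$, the proof in \cite{GS} extends a motivic decomposition of the space of stable bundles to families, using twisted sheaves, a formula for the diagonal and a nilpotence theorem. It controls the summands through the results of Canning--Larson \cite{CL} and Tavakol \cite{Tavakol} on pointed hyperelliptic curves, and then adds the unstable strata. For even $d$ it computes the Chow rings of further moduli stacks of pointed curves and applies a Hecke correspondence.

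We replace these steps by two statements, both proved here directly. The first has nothing to do with hyperelliptic curves and holds in every rank and degree.

\begin{theorem}[Splitting principle]\label{thm:split}
Let $\cC\to S$ be a smooth projective family of connected curves of genus $g\geq 2$, with a section, over a smooth connected quasi-projective variety. Let $\cV$ be the stack of bundles of rank $r$ and degree $d$ on its fibers, and $\Pic^e$ the stack of line bundles of degree $e$. Then pullback along the direct sum morphisms is an injection
\[
A^*(\cV)\hookrightarrow\prod_{d_1+\dots+d_r=d}A^*(\Pic^{d_1}\times_S\dots\times_S\Pic^{d_r}).
\]
\end{theorem}

\noindent A product of two Jacobians is dominated by $2g$ copies of the curve, so in rank two it remains to prove the following.

\begin{theorem}\label{thm:powers}
Let $S$ be the space of monic squarefree polynomials $F$ of degree $2g+1$, and let $\cC\to S$ be the family of smooth projective curves $y^2=F(x)$. For every fiber $C$ and every $0\leq n\leq 2g$, the map $A^*(\cC^n)\to H^*(C^n)$ is injective.
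\end{theorem}

\noindent Theorems \ref{thm:split} and \ref{thm:powers} are proved in Sections \ref{sec:split} and \ref{sec:powers}. Apart from basic facts on Quot schemes and Jacobians, the proof of injectivity uses only the general properties of equivariant Chow groups recalled in Section \ref{sec:prelim}. In Section \ref{sec:main} we deduce the main theorems. As in \cite{GS}, the image of $\rho_C$ is found from classical theorems of Atiyah--Bott, Weyl and A'Campo. Section \ref{sec:higher} records what the method gives in higher rank.

\subsection*{Sources of the ideas}
The approximation of $\Bun$ by Quot schemes with a torus action is due to Bifet, Ghione and Letizia \cite{BGL}, and Hoskins and Pepin Lehalleur carried it over to motives \cite{HPL1}. The tower of flags in Lemma \ref{lem:fixed} is taken from \cite{HPL2}, where it is traced to work of Laumon and Heinloth. That lemma is an instance of a principle of Brion \cite{Brion}, with a direct proof for the case at hand. In cohomology, restriction to split bundles is how Heinloth and Schmitt \cite{HS} prove the independence of the Atiyah--Bott classes.

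Theorem \ref{thm:powers} is a variant of a result over $\cH_g$ that is deduced in \cite[\S4.1]{GS} from \cite{CL,Tavakol}. Excising the loci where two points are equal or conjugate is the strategy of \cite{CL}, and of \cite{Saha} in genus two; see \cite{FLV} for similar arguments in other families. Products of diagonal classes indexed by matchings occur in \cite{Tavakol}. The passage from powers of the curve to Jacobians, and the determination of the image, follow \cite[\S4.2 and \S6.1]{GS}.

\section*{Notation}

We work over $\mathbb C$, and Chow groups and cohomology have coefficients in $\Q$. For a family $\cC\to S$, the $n$-th fiber power is $\cC^n$, with $\cC^0=S$. For a curve $C$ we put $V=H^1(C)$, write $\langle\, ,\rangle$ for the intersection form, and fix a symplectic basis $\gamma_1,\dots,\gamma_{2g}$ with $\langle\gamma_l,\gamma_{l+g}\rangle=1$.

Let $\pi$ be the projection from the universal curve over $\ve$, let $K$ be its relative canonical class, and let $\cE$ be the universal bundle. The \emph{twisted $\kappa$-classes} are
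\[
\kappa_{n,m_1,\dots,m_r}=\pi_*\big(K^{n+1}c_1(\cE)^{m_1}\cdots c_r(\cE)^{m_r}\big),\qquad n\geq-1,\quad m_i\geq0.
\]
We keep the same symbols after restricting to a fiber.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chow rings of stacks}\label{sec:chow}
The stacks whose Chow rings we consider are smooth, and are increasing unions of open quotient stacks $[X/G]$ of finite type. As usual, $A^*([X/G])$ is the equivariant Chow ring $A_G^*(X)$ of \cite{EG1}, and in general $A^k$ is the inverse limit over these open substacks. For a stack of bundles one takes the open substacks on which the slopes of subbundles are bounded. The codimension of their complements tends to infinity uniformly in the fibers, so the limit is attained.

We freely use pullback, proper representable pushforward, excision, homotopy invariance, the projection and projective bundle formulas, and the cycle class map \cite{Fulton,EG1}. Deleting a closed substack of codimension $>k$ changes neither $A^k$ nor $H^{2k}$. For $T=\gm$ we write $A^*_T(\mathrm{pt})=\Q[t]$, and we need the easy half of the localization theorem.

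\begin{theorem}[\cite{EG2,Brion}]\label{thm:loc}
Let $T=\gm$ act on a smooth quasi-projective variety $X$, and let $i\colon X^T\to X$ be the inclusion of the fixed locus, which is smooth. Then $i_*\colon A^*_T(X^T)\to A^*_T(X)$ becomes surjective after inverting $t$.
\end{theorem}

\subsection{The strong Franchetta property}
We borrow the following term from \cite{GS}.

\begin{definition}
A family $\cX\to\mathcal S$ has the \emph{strong Franchetta property} (SFP) if $A^*(\cX)\to H^*(\cX_s)$ is injective for every $\mathbb C$-point $s$ of $\mathcal S$.
\end{definition}

\begin{lemma}\label{lem:formal}
Let $\phi\colon\cY\to\cX$ be a representable, proper, generically finite surjection of smooth connected stacks.
\begin{enumerate}
\item The pullback $\phi^*\colon A^*(\cX)\to A^*(\cY)$ is injective.
\item If $\phi$ is a morphism over $\mathcal S$ and $\cY\to\mathcal S$ has SFP, then so do $\cX$ and $\cX\times B\gm^r$.
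\end{enumerate}
\end{lemma}

\begin{proof}
The projection formula gives $\phi_*\phi^*=\deg\phi$, whence (1). If $\alpha\in A^*(\cX)$ is zero in $H^*(\cX_s)$, then $\phi^*\alpha$ is zero in $H^*(\cY_s)$, so $\phi^*\alpha=0$ and $\alpha=0$. Taking the product with $B\gm^r$ adjoins the same $r$ polynomial variables to $A^*(\cX)$ and to $H^*(\cX_s)$.
\end{proof}

\subsection{The Weierstrass family}
We call the family $\cC\to S$ of Theorem \ref{thm:powers} the \emph{Weierstrass family}. Its base is open in $\mathbb A^{2g+1}$, and every hyperelliptic curve of genus $g$ is one of its fibers. The point at infinity is a section $\infty$, fixed by the involution $\iota(x,y)=(x,-y)$.

\begin{lemma}\label{lem:base}
For the Weierstrass family, the pullback $A^*(\ve)\to A^*(\cV)$ is injective.
\end{lemma}

\begin{proof}
The polynomials $x(x-1)(x-\lambda_1)\cdots(x-\lambda_{2g-1})$ define a morphism $M_{0,2g+2}\to S$. The composite $M_{0,2g+2}\to\cH_g$ is finite \'etale of degree $2\cdot(2g+2)!$. Indeed, to identify a hyperelliptic curve with a member of this family is to order its branch points, which determines the coordinate $x$ and the $\lambda_i$, and then to choose the sign of $y$. By Lemma \ref{lem:formal}(1), pullback to $\ve\times_{\cH_g}M_{0,2g+2}$ is injective, and it factors through $A^*(\cV)$.
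\end{proof}

\section{A splitting principle over families}\label{sec:split}

In this section $\cC\to S$ is any family as in Theorem \ref{thm:split}, and $\infty$ denotes its section.

\subsection{Approximation by Quot schemes}
For $m$ large, put $L=\cO(m\infty)$ and $\ell=rm-d$. Let $Q\to S$ be the relative Quot scheme of subsheaves $E\subset L^{\oplus r}$ with quotient of finite length $\ell$. Such an $E$ is a bundle of rank $r$ and degree $d$, so the universal subsheaf defines a morphism $q\colon Q\to\cV$. The scheme $Q$ is projective over $S$, and it is smooth over $S$ because $\operatorname{Ext}^1(E,L^{\oplus r}/E)=0$.

\begin{lemma}\label{lem:approx}
Fix $k$. For $m\gg0$, the pullbacks $A^k(\cV)\to A^k(Q)$ and $H^{2k}(\cV_s)\to H^{2k}(Q_s)$, $s\in S(\mathbb C)$, are injective.
\end{lemma}

\begin{proof}
Choose an open substack $\cU\subset\cV$ of finite type whose complement has codimension $>k$ in each fiber. The bundles $E^\vee(-D)$, with $E$ in $\cU$ and $D$ effective of degree $k+1$, form a bounded family. So for $m\gg0$ we have $H^1(E^\vee\otimes L(-D))=0$ for all of them, and hence also $H^1(E^\vee\otimes L)=0$. The spaces $\Hom(E,L^{\oplus r})$ then form a vector bundle $\cW\to\cU$, and $q^{-1}(\cU)$ is the open substack of $\cW$ on which the homomorphism is injective.

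For distinct points $z_0,\dots,z_k$ of the curve, the first vanishing shows that the evaluation map
\[
\Hom(E,L^{\oplus r})\longrightarrow\bigoplus_{i=0}^k\Hom\big(E|_{z_i},L^{\oplus r}|_{z_i}\big)
\]
is surjective. A homomorphism that is not injective has determinant zero at each $z_i$, and these conditions cut out a subset of codimension $k+1$. Thus $\cW\setminus q^{-1}(\cU)$ has codimension $>k$ in each fiber of $\cW\to\cU$. All the maps
\[
A^k(\cV)\to A^k(\cU)\to A^k(\cW)\to A^k(q^{-1}(\cU))
\]
are therefore isomorphisms, and their composite factors through $A^k(Q)$. The same argument applies to $H^{2k}$ over the point $s$.
\end{proof}

\subsection{Restriction to the fixed locus}
Let $T=\gm$ act on the summands of $L^{\oplus r}$ with weights $1,\dots,r$. This induces an action on $Q$.

\begin{lemma}\label{lem:fixed}
The restriction $i^*\colon A^*_T(Q)\to A^*_T(Q^T)$ is injective.
\end{lemma}

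\begin{proof}
By Theorem \ref{thm:loc}, $t^N=i_*\beta$ for some $N$ and $\beta$. If $i^*\alpha=0$, then $t^N\alpha=i_*(\beta\cdot i^*\alpha)=0$. So it suffices to show that $t$ is not a zero divisor in $A^*_T(Q)$.

Let $Y_j\to S$ parametrize chains $E_j\subset\dots\subset E_0=L^{\oplus r}$ whose successive quotients have length one. To choose $E_{j+1}$ is to choose a point of the curve and a one-dimensional quotient of the fiber of $E_j$ there. Hence each arrow in
\[
Y_\ell\to Y_{\ell-1}\times_S\cC\to Y_{\ell-2}\times_S\cC^2\to\dots\to\cC^\ell
\]
is the projectivization of a $T$-equivariant vector bundle. The action on $\cC^\ell$ is trivial, so $A_T^*(Y_\ell)$ is a free module over $A^*_T(\cC^\ell)=A^*(\cC^\ell)[t]$, and $t$ is not a zero divisor in it.

The proper equivariant map $Y_\ell\to Q$ that remembers only $E_\ell$ is surjective, since a sheaf of finite length has a composition series. In particular $Q$ is connected. The map is generically finite, since there are $\ell!$ chains over a quotient supported at $\ell$ distinct points. By Lemma \ref{lem:formal}(1), $A^*_T(Q)$ is a subring of $A^*_T(Y_\ell)$, and we are done.
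\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\alpha\in A^k(\cV)$ lie in the kernel, and take $m$ as in Lemma \ref{lem:approx}. The universal subsheaf on $\cC\times_SQ$ is $T$-equivariant, so $q$ factors through a morphism $\tilde q\colon[Q/T]\to\cV$.

Let $Z$ be a connected component of $Q^T$. On $\cC\times_SZ$ the universal subsheaf is a $T$-stable subsheaf of $L^{\oplus r}$, so it is equivariantly the direct sum of its $r$ weight spaces. Each of these is locally free and is contained in $L$. Their ranks add up to $r$, so they are line bundles. Therefore $[Z/T]\to\cV$ factors through one of the direct sum morphisms, and $\tilde q^*\alpha$ restricts to zero in $A^k_T(Z)$.

Lemma \ref{lem:fixed} now gives $\tilde q^*\alpha=0$. Hence $q^*\alpha=0$, and $\alpha=0$ by Lemma \ref{lem:approx}.
\end{proof}

\section{Powers of the Weierstrass family and of its Jacobian}\label{sec:powers}

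From now on $\cC\to S$ is the Weierstrass family.

\subsection{Powers of the curve}
Write $(p_1,\dots,p_n)$ for a point of $\cC^n$, and $\iota_i$ for the involution acting on $p_i$. We use the following divisors, and denote their classes by the same symbols:
\[
\infty_i=\{p_i=\infty\},\qquad \Delta_{ij}=\{p_i=p_j\},\qquad \overline\Delta_{ij}=\{p_i=\iota p_j\}\qquad(i\neq j).
\]
Put $\delta_{ij}=\Delta_{ij}-\overline\Delta_{ij}$. For a \emph{matching} $M$, that is, a partition of $\{1,\dots,n\}$ into pairs, put $\delta_M=\prod_{\{i,j\}\in M}\delta_{ij}$.

Call a class \emph{independent of $p_i$} if it is pulled back along the projection that forgets $p_i$. The quotient of $\cC^n$ by $\iota_i$ is $\cC^{n-1}\times\mathbb P^1$, and every $\iota_i$-invariant class is pulled back from the quotient \cite[Example 1.7.6]{Fulton}. Hence
\begin{equation}\label{eq:even}
\iota_i^*\alpha=\alpha\quad\Longrightarrow\quad\alpha=\alpha_0+\infty_i\,\alpha_1\ \text{ with $\alpha_0,\alpha_1$ independent of $p_i$.}
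\end{equation}

\begin{lemma}\label{lem:odd}
Let $n\leq2g$. A class $\alpha\in A^*(\cC^n)$ with $\iota_i^*\alpha=-\alpha$ for all $i$ is a linear combination of the $\delta_M$. In particular it is zero if $n$ is odd.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the claim is that $A^*(S)=\Q$, which holds as $S$ is open in an affine space.

Let $n\geq1$, and let $U\subset\cC^n$ be the complement of all the divisors above. A point of $U$ consists of $F\in S$ and pairs $(x_i,y_i)$ with distinct $x_i$ and $F(x_i)=y_i^2$. Division with remainder gives
\[
F(x)=G(x)\prod_{i=1}^n(x-x_i)+\sum_{i=1}^ny_i^2\prod_{j\neq i}\frac{x-x_j}{x_i-x_j},
\]
where $G$ is monic of degree $2g+1-n$. Conversely, this formula defines a point of $U$ whenever the $x_i$ are distinct and the right side is squarefree. So the $x_i$, the $y_i$ and the coefficients of $G$ identify $U$ with an open subset of an affine space, and $A^*(U)=\Q$.

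Each of $\infty_j$, $\Delta_{ij}$, $\overline\Delta_{ij}$ is a section of the projection that forgets $p_j$. By excision, $A^*(\cC^n)$ is therefore spanned by the classes
\[
1,\qquad\infty_j\,\beta,\qquad\Delta_{ij}\,\beta,\qquad\overline\Delta_{ij}\,\beta=\iota_j^*(\Delta_{ij}\,\beta),\qquad\text{with $\beta$ independent of $p_j$.}
\]
The projector $\varepsilon=\prod_i\frac12(1-\iota_i^*)$ fixes $\alpha$ and satisfies $\varepsilon\iota_i^*=-\varepsilon$. It kills any class fixed by some $\iota_i$, in particular the first two kinds. Thus $\alpha$ is a combination of classes $\varepsilon(\Delta_{ij}\beta)$.

Since $\iota_i\iota_j$ preserves $\Delta_{ij}$, we have $\varepsilon(\Delta_{ij}\beta)=\varepsilon(\Delta_{ij}\,\iota_i^*\beta)$. After averaging we may assume $\iota_i^*\beta=\beta$. By \eqref{eq:even} on $\cC^{n-1}$, we then have $\beta=\beta_0+\infty_i\beta_1$ with $\beta_0,\beta_1$ pulled back from the remaining $n-2$ factors. The class $\Delta_{ij}\infty_i\beta_1=\infty_i\infty_j\beta_1$ is killed by $\varepsilon$. Hence
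\[
\varepsilon(\Delta_{ij}\beta)=\varepsilon(\Delta_{ij}\beta_0)=\tfrac12\,\delta_{ij}\cdot\varepsilon'(\beta_0),
\]
where $\varepsilon'$ is the projector for the remaining $n-2$ factors. The induction hypothesis applies to $\varepsilon'(\beta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
We again use induction on $n$, starting from $A^*(S)=\Q$. The kernel of $A^*(\cC^n)\to H^*(C^n)$ is stable under the commuting involutions $\iota_i^*$, so it is spanned by common eigenvectors. Let $\alpha$ be one of them.

Suppose that some $\iota_i$ fixes $\alpha$, and write $\alpha=\alpha_0+\infty_i\alpha_1$ as in \eqref{eq:even}. By the K\"unneth formula, $\alpha_0$ and $\alpha_1$ vanish in $H^*(C^{n-1})$. They are zero by induction.

Otherwise Lemma \ref{lem:odd} applies, and we may assume that $n=2h$ and $\alpha=\sum_Mc_M\delta_M$. As $\iota$ acts by $-1$ on $V$, we have $\int_{C^2}\delta_{12}\cdot(v\otimes w)=2\langle v,w\rangle$ for $v,w\in V$. Consequently
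\[
\int_{C^n}\delta_M\cdot(v_1\otimes\dots\otimes v_n)=\pm2^h\prod_{\{i,j\}\in M,\ i<j}\langle v_i,v_j\rangle\qquad(v_1,\dots,v_n\in V).
\]
Given $M=\{\{i_1,j_1\},\dots,\{i_h,j_h\}\}$, take $v_{i_l}=\gamma_l$ and $v_{j_l}=\gamma_{l+g}$. This is possible because $h\leq g$. The integral is then nonzero for $M$ and zero for every other matching. Hence each $c_M$ is zero.
\end{proof}

\subsection{Products of Picard stacks}

\begin{corollary}\label{cor:pic}
For $r\leq2$ and all $d_1,\dots,d_r\in\Z$, the family $\Pic^{d_1}\times_S\dots\times_S\Pic^{d_r}\to S$ has SFP.
\end{corollary}

\begin{proof}
Let $J\to S$ be the relative Jacobian. The section $\infty$ identifies each $\Pic^e$ with $J\times B\gm$, so the product is $J^r\times B\gm^r$. By Jacobi inversion, the proper map $\cC^g\to J$, $(p_i)\mapsto\cO(\sum p_i-g\infty)$, is surjective and generically finite. The same is then true of $\cC^{rg}\to J^r$. Since $rg\leq2g$, Theorem \ref{thm:powers} and Lemma \ref{lem:formal}(2) apply.
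\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Fix a hyperelliptic curve $C$ of genus $g$, and choose $s\in S$ with $C\simeq\cC_s$.

\subsection{Injectivity}

\begin{proposition}\label{prop:inj}
For $r\leq2$, the map $\rho_C$ is injective.
\end{proposition}

\begin{proof}
Suppose $\rho_C(\alpha)=0$. The pullback of $\alpha$ to each $\Pic^{d_1}\times_S\dots\times_S\Pic^{d_r}$ vanishes in the cohomology of the fiber over $s$, so it is zero by Corollary \ref{cor:pic}. By Theorem \ref{thm:split} the pullback of $\alpha$ to $\cV$ is zero, and by Lemma \ref{lem:base} so is $\alpha$.
\end{proof}

\subsection{The image}
Here the rank is arbitrary. On $C\times\Bun$ write
\[
c_i(\cE)=1\otimes a_i+\sum_{l=1}^{2g}\gamma_l\otimes b^i_l+[\mathrm{pt}]\otimes f_i\qquad(1\leq i\leq r),
\]
so that $f_1=d$. We use three classical theorems.

\begin{itemize}
\item (Atiyah--Bott \cite[\S2]{AB}; see also \cite[Theorem 4.7]{Heinloth}.) The classes $a_1,\dots,a_r$, $b^i_l$ and $f_2,\dots,f_r$ freely generate $H^*(\Bun)$ as a graded-commutative algebra. Thus
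\[
H^*(\Bun)=\Q[a_1,\dots,a_r,f_2,\dots,f_r]\otimes{\textstyle\bigwedge^\bullet}(V^{\oplus r}),
\]
where the $i$-th copy of $V$ is embedded by $v\mapsto\pi_*(v\cdot c_i(\cE))$. We let $\Sp(V)$ act through the second factor.

\item (Weyl \cite[Chapter VI]{Weyl}.) The $\Sp(V)$-invariants in $V^{\otimes n}$ are spanned by the products, over the pairs of a matching, of copies of the tensor $\sum_{l=1}^g(\gamma_l\otimes\gamma_{l+g}-\gamma_{l+g}\otimes\gamma_l)$.

\item (A'Campo \cite{ACampo}.) The monodromy image of the braid group $\pi_1(S,s)$ in $\Sp(H^1(C,\Z))$ has finite index. In particular it is Zariski dense in $\Sp(V)$.
\end{itemize}

\begin{proposition}\label{prop:image}
For all $r$ and $d$, we have $\operatorname{im}\rho_C=H^*_\kappa=H^*(\Bun)^{\Sp(V)}$.
\end{proposition}

\begin{proof}
We show that $H^*_\kappa\subset\operatorname{im}\rho_C\subset H^*(\Bun)^{\Sp(V)}\subset H^*_\kappa$. The first inclusion holds because the twisted $\kappa$-classes are defined on $\ve$.

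For the second, let $\alpha\in A^k(\ve)$, and take the smooth projective family $Q\to S$ of Lemma \ref{lem:approx}. The group $\pi_1(S,s)$ acts on $H^*(\Bun)$ through $\Sp(V)$, and on $H^*(Q_s)$ by monodromy. The Chern classes of the universal subsheaf are defined on $\cC\times_SQ$, so they are monodromy invariant in $H^*(C)\otimes H^*(Q_s)$. This says that the ring homomorphism $q_s^*\colon H^*(\Bun)\to H^*(Q_s)$ is equivariant on the Atiyah--Bott generators, and hence everywhere. The class $q_s^*\rho_C(\alpha)$ extends to $Q$ and is therefore invariant. As $q_s^*$ is injective in degree $2k$, the class $\rho_C(\alpha)$ is fixed by $\pi_1(S,s)$. By A'Campo's theorem it is fixed by $\Sp(V)$.

For the third, $\bigwedge^\bullet(V^{\oplus r})$ is a quotient of the tensor algebra of $V^{\oplus r}$, and invariants lift because $\Sp(V)$ is reductive. By Weyl's theorem, $H^*(\Bun)^{\Sp(V)}$ is then generated by the $a_i$, the $f_i$ and the classes
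\[
\theta_{ij}=\sum_{l=1}^g\big(b^i_l\,b^j_{l+g}-b^i_{l+g}\,b^j_l\big).
\]
All of these lie in $H^*_\kappa$, since
\[
\pi_*\big(Kc_i(\cE)\big)=(2g-2)a_i,\qquad\pi_*c_i(\cE)=f_i,\qquad\pi_*\big(c_i(\cE)c_j(\cE)\big)=a_if_j+a_jf_i-\theta_{ij}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:monodromy}]
Propositions \ref{prop:inj} and \ref{prop:image} give Theorem \ref{thm:main}. The classes $c_i(\cE)$ are defined over all of $\cH_g$, so the monodromy of $\pi_1(\cH_g,[C])$ fixes the $a_i$ and $f_i$ and commutes with the maps $v\mapsto\pi_*(v\cdot c_i(\cE))$. In other words, this group acts on $H^*(\Bun)$ through $\Sp(V)$. Its image contains that of $\pi_1(S,s)$ and is thus Zariski dense. Its invariants are therefore those of $\Sp(V)$, and the same two propositions give Theorem \ref{thm:monodromy}.
\end{proof}

\section{Remarks on higher rank}\label{sec:higher}

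The hypothesis $r\leq2$ entered only through the inequality $rg\leq2g$ in Corollary \ref{cor:pic}. In any rank, the argument reduces Conjecture \ref{conj} to a single power of the universal curve $\cC_\cH\to\cH_g$.

\begin{proposition}\label{prop:higher}
If $\cC_\cH^{rg}\to\cH_g$ has SFP, then the conclusions of Theorems \ref{thm:main} and \ref{thm:monodromy} hold in rank $r$ and genus $g$, for every degree $d$.
\end{proposition}

\begin{proof}
Given $e\in\Z$, choose nonzero integers $n_1,\dots,n_g$ with sum $e$, as in \cite[\S4.2]{GS}. The line bundle $\cO(\sum n_ip_i)$ defines a proper map from $\cC_\cH^g$ to the relative Picard scheme of degree $e$. Its differential is invertible at a general point, as for the usual Abel--Jacobi map, so it is a generically finite surjection. The same line bundle trivializes the pullback of the $\gm$-gerbe given by the universal Picard stack $\Pic^e_\cH$. We obtain a representable, proper, generically finite surjection $\cC_\cH^g\times B\gm\to\Pic^e_\cH$.

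By Lemma \ref{lem:formal}(2), each product $\Pic_\cH^{d_1}\times_{\cH_g}\dots\times_{\cH_g}\Pic_\cH^{d_r}$ has SFP. A class in $\ker\rho_C$ therefore vanishes on these products, and so on their base changes to $S$. It is zero by Theorem \ref{thm:split} and Lemma \ref{lem:base}. The image of $\rho_C$ was determined in Section \ref{sec:main} for every rank.
\end{proof}

\noindent Using \cite{CL,Tavakol}, Ghosh and Saha verify the hypothesis of Proposition \ref{prop:higher} when $rg\leq2g+6$ \cite[\S4.1]{GS}. With that input, which plays no part in Sections \ref{sec:prelim}--\ref{sec:main}, Conjecture \ref{conj} follows in this range for every degree. This may be compared with \cite[Theorem 0.5]{GS}, which treats the stable locus for coprime rank and degree, and with the remark on rank three at the end of \cite[\S7]{GS}.

\end{document}
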